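\documentclass[10pt,aps,prl,reprint,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\Tc}{T_\mathrm{c}}
\newcommand{\cf}{\chi_\mathrm{fl}}
\newcommand{\Gi}{\mathrm{Gi}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Fluctuational susceptibility of interacting bosons inside the critical region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the response of a Bose gas near condensation to an artificial magnetic field without assuming that the fluctuations are Gaussian. For the layered Ginzburg--Landau functional with any repulsion and any anisotropy, we prove that the free energy is an increasing concave function of the squared field, and that the fluctuational susceptibility per particle obeys $mI/4\le|\cf|\le m\xi^2/4$. Here $\xi$ is the correlation length and $I$ is the Fisher information of a time-of-flight image. The lower bound holds in any field and is an equality for Gaussian fluctuations. We also express the weak-field susceptibility through the exact momentum distribution, up to skeleton diagrams of third order, and obtain the first two interaction corrections in closed form. These results give access to $\cf$ in the critical region without applying any field.
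\end{abstract}
\maketitle

Uniformly trapped atomic gases allow one to approach the Bose--Einstein transition closely enough to see its critical behavior \cite{Gaunt,Navon}. In superconductors, a standard signature of the approaching transition is the diamagnetism of order-parameter fluctuations above $\Tc$ \cite{Schmid,LV}. Its counterpart for neutral atoms is a reduced response to rotation, or to an artificial magnetic field $B$.

Kingl, Gangardt and Lerner \cite{KGL} calculated this fluctuational susceptibility, $\cf$, for a layered Bose gas in a weak field. They used the Gaussian approximation, which requires $\Gi\ll\tau\ll1$, where $\tau=T/\Tc-1$ and $\Gi\approx30an^{1/3}$ for scattering length $a$ and density $n$. As they noted, $\Gi$ is close to unity in a typical gas, so that this window is closed unless the interaction is tuned down.

Less is known for $\tau\lesssim\Gi$. Scaling predicts that $\cf$ is proportional to the correlation length $\xi$ \cite{Lobb,FFH}, and scaling functions were studied in the Hartree approximation \cite{UD} and near four dimensions \cite{Lawrie}. The universal amplitude was computed numerically in an equivalent problem, the capacitance of a Mott insulator \cite{Gazit,Rose}. The general exact statement is the diamagnetic inequality, $F(B)\ge F(0)$ for the free energy \cite{Simon}, which gives the sign of the effect but not its size.

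In this Letter we prove upper and lower bounds on $\cf$ that hold for any ratio $\tau/\Gi$. The lower one turns the Gaussian result into an inequality for the interacting gas, with the optimal constant and at any field. We then derive a formula for $\cf$ in terms of the momentum distribution, and use it to go two orders beyond the Gaussian result.

We set $\hbar=k_\mathrm{B}=1$. Near $\Tc$ the gas is described by a classical field \cite{Baym}. For layers $j$ with spacing $d$ and coupling $J$, its action is that of Ref.~\cite{KGL},
\begin{multline}\label{GL}
S=\frac dT\sum_j\int\! d^2r\Big[\frac{|(\bm\nabla-i\bm A)\Psi_j|^2}{2m}+J|\Psi_j-\Psi_{j+1}|^2\\
-\delta\mu|\Psi_j|^2+\frac g2|\Psi_j|^4\Big],
\end{multline}
where $g=4\pi a/m\geq0$ and the field is normal to the layers. We take the cloud to be long and uniform along $x$, and cut off the theory in the $y$ direction at about the thermal wavelength $\lambda$. With $\omega_B=B/m$, the susceptibility per particle is
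\begin{equation}\label{def}
\cf=-\frac{1}{N\omega_B}\frac{\partial F}{\partial\omega_B},
\end{equation}
which reduces to the definition of Ref.~\cite{KGL} at $B\to0$. In this limit the Gaussian approximation gives
\begin{equation}\label{Gauss}
\cf=-\frac{mT}{24\pi nd\sqrt{\Delta(\Delta+4J)}},
\end{equation}
where $\Delta$ is the single-particle gap. Up to a numerical prefactor, this is the main formula of Ref.~\cite{KGL}.

Let $P(p_y,k_z)$ be the momentum distribution integrated over $p_x$ and normalized to unity. It is what one records by imaging the cloud along $x$ after a ballistic expansion. Its Fisher information for a shift of $p_y$,
\begin{equation}\label{Fisher}
I=\int dp_y\,dk_z\,\frac{(\partial_{p_y}P)^2}{P},
\end{equation}
has the dimension of a squared length. Our main result is that, for any $g$, $J$ and $T$,
\begin{equation}\label{main}
\frac m4\,I\;\le\;-\cf\;\le\;\frac m4\,\xi^2 ,
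\end{equation}
where $\xi$ is the exact in-plane decay length of $\langle\Psi\Psi^*\rangle$ at $B=0$. The lower bound holds at any field, with $P$ taken in that field, and on both sides of $\Tc$. For $g=0$ it is an equality in the bulk at every $B$, so that the factor $1/4$ cannot be improved. Moreover, $F$ at fixed $\delta\mu$ is a nondecreasing concave function of $B^2$. Thus $N|\cf|$ never grows with the field, and the upper bound holds at any $B$ if $N$ is given its zero-field value.

The proof (Supplemental Material, Secs.~1 and 2) treats $x$ as time. In the Landau gauge the magnetic field then acts as an incompressible flow in the space of configurations of one cross-section. The min--max principle for a diffusion with drift \cite{DV,Holland} gives
\begin{equation}\label{var}
F(B)=TL_x\min_\rho\big\{\mathcal E[\rho]+B^2\,\mathcal W[\rho]\big\},
\end{equation}
where $L_x$ is the length of the cloud and $\rho^2$ is a probability density for the cross-section. Neither $\mathcal E$ nor $\mathcal W\ge0$ depends on $B$, which implies the concavity. The functional $\mathcal W$ is a maximum over test functions, and a quadratic test function gives the lower bound. The interaction drops out of this step because it contains no derivatives along $x$. Monotonicity in the field was known for a single particle \cite{LRW}, and monotonicity in the strength of an incompressible drift was proved in Ref.~\cite{LL}.

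In the critical region the momentum distribution has the scaling form $n_{\bm p}=\xi^{2-\eta}f(\bm p\xi)$, with $\xi\propto\tau^{-\nu}$, $\nu=0.672$ and $\eta=0.038$ \cite{Campo}. Then $I\propto\xi^{1-\eta}$, and the exponent in $\cf\propto\tau^{-\gamma}$ satisfies
\begin{equation}\label{exps}
0.646=\nu(1-\eta)\le\gamma\le2\nu=1.34 .
\end{equation}
No scaling assumption on the magnetic response enters here. The lower limit is within $4\%$ of the expected value $\gamma=\nu$. The upper limit is not expected to be sharp in three dimensions, and we have not proved that $\gamma=\nu$.

To find $\cf$ itself at $B\to0$ and $T>\Tc$, we use the stationarity of the Luttinger--Ward functional \cite{LW}, an approach developed for electrons in a magnetic field in Ref.~\cite{Kita}. With $s=p_x^2+p_y^2$, we obtain (Sec.~3)
\begin{equation}\label{cube}
\cf=\frac{m^2T}{6\pi n}\int\!\frac{dk_z}{2\pi}\int_0^\infty\!\! s\,ds\Big(\frac{\partial\ln n_{\bm p}}{\partial s}\Big)^{3}+\chi_\Phi .
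\end{equation}
Here $n_{\bm p}$ is the exact zero-field distribution of the classical field. The remainder $\chi_\Phi$ is the sum of the skeleton vacuum diagrams, each weighted by the squared area enclosed by its lines. It starts at third order, since a diagram with one or two vertices encloses no area. The normalization of $n_{\bm p}$ cancels in the first term, which therefore diverges with the exponent $\nu$.

Now let the correlation length across the layers be large, $\xi_z\gg d$. This regime includes the gas without a lattice, where $\xi_z=\xi$. We write
\begin{equation}\label{Rdef}
\cf=-\mathcal R\,\frac{m^2T}{24\pi n}\,\frac{\xi^2}{\xi_z},\qquad
\epsilon=\frac{4\pi a\,\xi^2}{\lambda^2\xi_z},
\end{equation}
so that $\mathcal R=1$ in the Gaussian theory and $\epsilon$ is the dimensionless coupling. Evaluating Eq.~(\ref{cube}) through four loops (Sec.~4), we find
\begin{align}
\mathcal R&=1-\big(\tfrac{17}{6}-4\ln2\big)\epsilon^2
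+\big(\tfrac{35}{2}\zeta(3)+\tfrac{25}{3}-\tfrac{211\pi^2}{72}\big)\epsilon^3\nonumber\\
&=1-0.0607\,\epsilon^2+0.446\,\epsilon^3,\label{R}
\end{align}
up to $O(\epsilon^4)$. Thus the interaction acts on $\cf$ almost entirely through the correlation length.

The same appears to hold at the critical point. In terms of the renormalized coupling, Eq.~(\ref{R}) gives $\mathcal R=0.992$ at the fixed point. The expansion in the inverse number of field components gives $\mathcal R=1-0.48\eta\approx0.98$. Both numbers are extrapolations without controlled error bars. They suggest a universal amplitude closer to unity than the values $0.91(4)$ and about $0.96$ implied by the Monte Carlo \cite{Gazit} and functional renormalization group \cite{Rose} results for the capacitance.

Experiments control the density rather than $\xi$. For the uniform gas without a lattice, eliminating $\xi$ gives
\begin{equation}\label{fixedn}
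\cf=-\frac{m^2T\xi_0}{24\pi n}\Big[1+\tfrac76\epsilon^2-\big(\tfrac{91\pi^2}{72}-\tfrac{25}{3}\big)\epsilon^3+O(\epsilon^4)\Big],
\end{equation}
where $\xi_0=\lambda/[\zeta(3/2)-n\lambda^3]$ is the correlation length of the ideal gas. Here $\epsilon$ may be evaluated with $\xi_0$, so that $\epsilon\approx0.08\,\Gi/\tau$ with $\tau$ measured from the ideal-gas transition.

These results revise the prediction $\gamma=2$ made in Ref.~\cite{KGL} for weakly coupled layers. That value comes from inserting $\Delta\propto\tau^2$ into Eq.~(\ref{Gauss}) at $\Delta\gg J$, whereas the quadratic law holds only at $\Delta\ll J$. For $J\ll\Tc$, the equation of state of the layered gas gives instead (Sec.~5)
\begin{equation}\label{sinh}
\cf\simeq-\frac{m\Tc}{48\pi ndJ\sinh\kappa},\qquad \kappa\simeq\Big(1+\ln\frac{\Tc}{J}\Big)\tau .
\end{equation}
The Gaussian susceptibility therefore crosses over from $1/\tau$ to an exponential dependence, with no $\tau^{-2}$ regime. In the critical region, $\gamma=2$ is excluded by Eq.~(\ref{exps}).

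Both the lower bound in Eq.~(\ref{main}) and the first term of Eq.~(\ref{cube}) can be read off a cloud with no artificial field. Finite resolution can only reduce the Fisher information, so that a blurred image still gives a valid bound. To avoid differentiating noisy data, one can use $I\ge-\int(2\partial_{p_y}h+h^2)P$, which holds for any smooth $h(p_y,k_z)$ and is linear in the image. The nondegenerate atoms, which the action (\ref{GL}) does not describe, add regular terms of order $1/T$ to $\cf$ and to $mI$.

In conclusion, the momentum distribution of an interacting Bose gas bounds its fluctuational susceptibility from below at all temperatures and fields where the Ginzburg--Landau functional applies. In a weak field it also determines the susceptibility up to small terms of third order. Comparing a direct measurement, such as that proposed in Ref.~\cite{KGL}, with a time-of-flight image would thus test the theory inside the critical region without adjustable parameters.

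\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\section*{Supplemental Material}

Sections 1 and 2 are nonperturbative. Section 3 holds to all orders of the skeleton expansion, and Sec.~4 evaluates its first terms. Section 5 concerns the Gaussian theory.

\subsection*{1\quad The variational principle for the free energy}

We keep $x$ continuous and put $y$ on a lattice of spacing $b$. A cross-section is a finite set of sites $v=(y,j)$, and the field vanishes outside it. In the gauge $\bm A=(-By,0)$ we define
\[
\phi_v(x)=\sqrt{bd/2mT}\;\Psi_j(x,y)=(q_v^1+iq_v^2)/\sqrt2,\qquad u=4m^2Tg .
\]
The action (\ref{GL}) becomes
\begin{equation}
S=\int dx\Big[\tfrac12|\dot q-BX(q)|^2+U(q)\Big],\qquad
U=\sum_{\langle vv'\rangle}J_{vv'}|\phi_v-\phi_{v'}|^2+\sum_v\Big(-2m\,\delta\mu|\phi_v|^2+\frac{u}{2bd}|\phi_v|^4\Big).
\end{equation}
Here $J_{vv'}$ equals $b^{-2}$ along $y$ and $2mJ$ across the layers. For $g=0$ we require $\delta\mu<0$. The vector field $X$ generates the rotation $\dot\phi_v=-iy\phi_v$. Hence $\nabla\cdot X=0$, and $X\cdot\nabla$ commutes with $\nabla^2$, where $\nabla$ acts on the finitely many variables $q$.

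The transfer operator along $x$ is $e^{-x\hat H_B}$, with
\begin{equation}
\hat H_B=-\tfrac12\nabla^2+BX\cdot\nabla+U .
\end{equation}
It is compact, since $U$ is confining, and it has a strictly positive kernel. By the Perron--Frobenius theorem, the lowest eigenvalue $E(B)$ of $\hat H_B$ is real and simple, and hence smooth in $B$. Its right and left eigenfunctions, $\psi$ and $\tilde\psi$, are positive and decay rapidly. For $L_x\to\infty$, a cross-section has the probability density $\psi\tilde\psi$, and
\begin{equation}\label{FN}
F=TL_xE,\qquad N=2mTL_x\sum_v\langle|\phi_v|^2\rangle,\qquad
-\cf=m\,\frac{dE/dB^2}{\sum_v\langle|\phi_v|^2\rangle}.
\end{equation}

Write $\psi=\rho_Be^{Bw_B}$ and $\tilde\psi=\rho_Be^{-Bw_B}$, with $\int\rho_B^2=1$. The sum and the difference of the equations $\hat H_B\psi/\psi=E$ and $\hat H_B^\dagger\tilde\psi/\tilde\psi=E$ are
\begin{equation}\label{pair}
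-\tfrac12\nabla^2\rho_B+\big[U+B^2\big(X\cdot\nabla w_B-\tfrac12|\nabla w_B|^2\big)\big]\rho_B=E\rho_B,
\qquad
\nabla\cdot\big[\rho_B^2(X-\nabla w_B)\big]=0 .
\end{equation}
For a normalized $\rho$, define
\begin{equation}\label{W}
\mathcal E[\rho]=\int\Big(\tfrac12|\nabla\rho|^2+U\rho^2\Big),\qquad
\mathcal W[\rho]=\sup_w\int\rho^2\Big(X\cdot\nabla w-\tfrac12|\nabla w|^2\Big).
\end{equation}
Taking $w=0$ shows that $\mathcal W\ge0$.

The first of Eqs.~(\ref{pair}) is a Schr\"odinger equation with a positive solution, which must be its ground state. The Rayleigh principle and the choice $w=w_B$ in Eq.~(\ref{W}) then give $\mathcal E[\rho]+B^2\mathcal W[\rho]\ge E$ for every $\rho$. The second equation says that $w_B$ maximizes the concave functional in Eq.~(\ref{W}) when $\rho=\rho_B$. Equality therefore holds at $\rho_B$, which proves Eq.~(\ref{var}).

Being a minimum of nondecreasing linear functions of $B^2$, $E$ is nondecreasing and concave in $B^2$. The line belonging to $\rho_B$ is tangent to it, and the line belonging to $\rho_0$ lies above it. Consequently,
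\begin{equation}\label{slope}
\mathcal W[\rho_B]=\frac{dE}{dB^2}\le\frac{E(B)-E(0)}{B^2}\le\mathcal W[\rho_0].
\end{equation}

\subsection*{2\quad The bounds on the susceptibility}

We start with the lower bound. Let $\phi(p)=\sum_ve^{-ip\cdot v}\phi_v$ with $p=(p_y,k_z)$, and let $\int_p$ be the average over the Brillouin zone. The function $c(p)=\langle|\phi(p)|^2\rangle$ is smooth and strictly positive. It is proportional to $P$, and $\int_pc=\sum_v\langle|\phi_v|^2\rangle$.

For a smooth real $h(p)$, we choose in Eq.~(\ref{W})
\begin{equation}
w=\int_p h(p)\,|\phi(p)|^2=\sum_{vv'}\phi_v^*h_{v-v'}\phi_{v'} .
\end{equation}
This is the quadratic test function that underlies Gelbrich's bound on the transport distance between two measures \cite{Gelbrich}. The flow $X$ translates $\phi(p)$ in $p_y$, so that
\[
\langle X\cdot\nabla w\rangle=\int_ph\,\partial_{p_y}c .
\]
Further, $\tfrac12|\nabla w|^2=\sum_v|\sum_{v'}h_{v-v'}\phi_{v'}|^2$. Extending the sum over $v$ to the infinite lattice can only increase it, and Parseval's identity gives $\tfrac12\langle|\nabla w|^2\rangle\le\int_ph^2c$. With $h=\partial_{p_y}c/2c$ we obtain
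\begin{equation}\label{lower}
\frac{dE}{dB^2}=\mathcal W[\rho_B]\ge\frac14\int_p\frac{(\partial_{p_y}c)^2}{c}=\frac I4\sum_v\langle|\phi_v|^2\rangle .
\end{equation}
Together with Eq.~(\ref{FN}), this is the lower bound in Eq.~(\ref{main}). We have not used the form of $U$. The bound thus also holds with any trapping potential in the $y$--$z$ plane.

For $g=0$, both $\psi$ and $\tilde\psi$ are Gaussians invariant under a global change of phase. The optimal $w$ is then a Hermitian form $\phi^\dagger\mathsf h\phi$. Maximizing Eq.~(\ref{W}) over such forms gives
\[
\mathsf{hC}+\mathsf{Ch}=i[\mathsf C,y],\qquad \mathsf C_{vv'}=\langle\phi_v\phi_{v'}^*\rangle .
\]
A shift of $y$ is compensated by a gauge transformation that depends only on $x$, so that in the bulk $\mathsf C$ depends only on $v-v'$. The solution is then $h=\partial_{p_y}c/2c$, and Eq.~(\ref{lower}) is an equality.

This can be checked directly at $B\to0$ and $b\to0$. Per unit area, each mode $k_z$ has $c=\frac12(p_y^2+M^2)^{-1/2}$ with $M^2=2m[\Delta+4J\sin^2(k_zd/2)]$. Then
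\[
\frac12\int\frac{dp_y}{2\pi}\frac{(\partial_{p_y}c)^2}{c}=\frac1{12\pi M^2},
\]
and the integration over $k_z$ reproduces Eq.~(\ref{Gauss}).

The upper bound follows the usual estimate of a polarizability by the oscillator-strength sum and the gap. Let $\hat K=\hat H_0-E(0)$ and $\varphi=X\cdot\nabla\rho_0$, which is orthogonal to $\rho_0$. In terms of $f=w\rho_0$, the functional in Eq.~(\ref{W}) equals $-2\langle f|\varphi\rangle-\langle f|\hat K|f\rangle$. Therefore
\[
\mathcal W[\rho_0]=\langle\varphi|\hat K^{-1}|\varphi\rangle .
\]
Applying $X\cdot\nabla$ to $\hat K\rho_0=0$ gives $\hat K\varphi=-\mathcal J\rho_0$, where $\mathcal J=X\cdot\nabla U$ is bilinear in the fields and has zero mean. Only the hopping along $y$ is changed by the flow, so that
\begin{equation}\label{sum}
\langle\varphi|\hat K|\varphi\rangle=\tfrac12\langle X\cdot\nabla\mathcal J\rangle
=\sum_{y,j}\mathrm{Re}\,\langle\phi_{y,j}^*\phi_{y+b,j}\rangle\le\sum_v\langle|\phi_v|^2\rangle .
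\end{equation}

It remains to locate the spectrum, which we do as in the proof that repulsive $\phi^4$ theory has no even bound states \cite{Spencer}. At $B=0$, a ferromagnetic two-component $|\phi|^4$ model satisfies \cite{Dunlop}
\begin{equation}\label{corr}
\langle q_1^1q_2^1\,;q_3^1q_4^1\rangle\ge0,\qquad
C_{12|34}\equiv\langle q_1^1q_2^1\,;q_3^2q_4^2\rangle\le0 .
\end{equation}
Here the subscripts label arbitrary points and the semicolon denotes a covariance. These lattice inequalities persist when $x$ becomes continuous.

By $O(2)$ symmetry, every connected four-point function is a combination of $C_{12|34}$, $C_{13|24}$ and $C_{14|23}$. With $G_{12}=\langle\phi_1\phi_2^*\rangle$, the first inequality in Eq.~(\ref{corr}) reads
\[
C_{12|34}+C_{13|24}+C_{14|23}\ge-(G_{13}G_{24}+G_{14}G_{23}).
\]
All three terms on the left are nonpositive, so that each is bounded in magnitude by $G_{13}G_{24}+G_{14}G_{23}$. It follows that
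\[
\langle\mathcal J\rho_0|e^{-x\hat K}|\mathcal J\rho_0\rangle=\langle\mathcal J(x)\mathcal J(0)\rangle=O(e^{-2x/\xi}).
\]
The spectral measure of $\mathcal J\rho_0$, and hence that of $\varphi$, is thus supported on $\hat K\ge2/\xi$. Then
\[
\mathcal W[\rho_0]\le\frac{\xi^2}{4}\langle\varphi|\hat K|\varphi\rangle ,
\]
and Eqs.~(\ref{FN}), (\ref{slope}) and (\ref{sum}) give the upper bound in Eq.~(\ref{main}). Since $G$ increases when sites are added, $\xi$ may be replaced by its bulk value.

\subsection*{3\quad The susceptibility in terms of the exact propagator}

We now take the bulk system at $T>\Tc$ with continuous layers, and use $\phi=\Psi/\sqrt{2mT}$. Its exact zero-field propagator $G$ is proportional to $n_{\bm p}$. The free energy is the stationary value of
\begin{equation}\label{LWf}
F/T=\Tr(\hat Q_B\,\mathcal G-1)-\Tr\ln\mathcal G+\Phi[\mathcal G],
\end{equation}
where $\hat Q_B$ is the quadratic part of the action and $\Phi$ is the sum of the skeleton vacuum diagrams:
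\begin{equation}\label{Phi}
\Phi=u\!\int\!\mathcal G(1,1)^2-\frac{u^2}2\!\iint\!|\mathcal G(1,2)|^4
+\frac{u^3}{3}\Tr\Pi_\mathrm{pp}^3+\frac{4u^3}{3}\Tr\Pi_\mathrm{ph}^3+\dots
\end{equation}
Here $\Pi_\mathrm{pp}(1,2)=\mathcal G(1,2)^2$ and $\Pi_\mathrm{ph}(1,2)=|\mathcal G(1,2)|^2$.

Invariance under magnetic translations implies $\mathcal G=e^{i\theta}\bar G_B(\bm r-\bm r')$, where $\theta$ is the integral of $\bm A$ along the straight line from $\bm r'$ to $\bm r$. Rotation about $z$ and the reflection $y\to-y$ show that $\bar G_B$ is even in $B$. By stationarity, replacing $\bar G_B$ with $G$ changes $F$ only at order $B^4$.

After this replacement the first term of Eq.~(\ref{LWf}) does not depend on $B$, because the field enters it only through factors that vanish at $\bm r=\bm r'$. In $\Phi$ the lines form closed polygons, and their phases combine into $e^{iB\mathcal A}$, where $\mathcal A$ is the total oriented area. Thus $\Phi$ changes by $-\frac12B^2\Phi_2$ per unit volume, where $\Phi_2$ is the skeleton series with $\mathcal A^2$ inserted in each integrand. Among the terms shown in Eq.~(\ref{Phi}), only $\Tr\Pi_\mathrm{pp}^3$ has $\mathcal A\neq0$.

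To expand the logarithm, we fix $k_z$ and denote $\partial/\partial s$ by a prime. The operator with kernel $e^{i\theta}G$ is diagonal in the Landau levels $s_l=B(2l+1)$, with eigenvalues
\[
G(s_l)+B^2\big[\tfrac12G''+\tfrac13sG'''\big]_{s_l}+O(B^4).
\]
This follows by superposition from the case $G=e^{-\beta s}$, where the exact eigenvalues are $(1-\beta B)^l/(1+\beta B)^{l+1}$. The Euler--Maclaurin formula gives
\[
\frac{B}{2\pi}\sum_lk(s_l)=\frac1{4\pi}\Big[\int_0^\infty k\,ds+\frac{B^2}{6}k'(0)+\dots\Big].
\]
For a function $f$ with derivatives $f_1,f_2,f_3$, the change of $\Tr f$ per unit area is therefore
\begin{align}
\delta\Tr f&=\frac{B^2}{4\pi}\Big\{\int_0^\infty\! f_1(G)\big[\tfrac12G''+\tfrac13sG'''\big]ds+\tfrac16f_1(G)G'\big|_{s=0}\Big\}\nonumber\\
&=-\frac{B^2}{24\pi}\int_0^\infty\! f_2(G)\,(sG'^2)'\,ds
=\frac{B^2}{24\pi}\int_0^\infty\! s\,f_3(G)\,G'^3\,ds ,\label{trace}
\end{align}
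where we have integrated by parts.

For $f=-\ln$ we have $f_3=-2/G^3$. With $L=-(\ln G)'$ and the volume $V$, this gives
\begin{equation}\label{K}
\frac1{TV}\frac{\partial^2F}{\partial B^2}=\frac1{6\pi}\int\frac{dk_z}{2\pi}\int_0^\infty sL^3\,ds-\Phi_2 .
\end{equation}
Multiplying by $-m^2T/n$, we arrive at Eq.~(\ref{cube}) with $\chi_\Phi=m^2T\Phi_2/n$.

\subsection*{4\quad Interaction corrections in the three-dimensional regime}

For $\xi_z\gg d$ we rescale $z$ to make the action isotropic, and measure lengths in units of $\xi$. Then $u=8\pi\epsilon$, and the angular integration in Eq.~(\ref{K}) gives
\begin{equation}\label{Rint}
\mathcal R=\frac{16}{3\pi}\int_0^\infty p^4L^3\,dp+\mathcal R_\Phi,\qquad \mathcal R_\Phi=-24\pi\Phi_2 .
\end{equation}
Through order $\epsilon^3$, the lines inside the diagrams can be taken as $G(r)=e^{-r}/4\pi r$. The bubble $\Pi=G^2$ has the Fourier transform $\Pi(p)=\arctan(p/2)/4\pi p$.

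To find $\mathcal R_\Phi$, we apply Eq.~(\ref{trace}) to $\frac13u^3\Tr\Pi_\mathrm{pp}^3$, with $B\to2B$ because a pair carries twice the charge. Substituting $p=2\tan\alpha$ and integrating by parts, we obtain
\begin{equation}
\mathcal R_\Phi=-\frac{8u^3}{3\pi}\int_0^\infty\! p\,\Big|\frac{d\Pi}{dp}\Big|^3dp
=-\frac{4\epsilon^3}{3\pi}\int_0^{\pi/2}\!(\alpha-\sin\alpha\cos\alpha)^3\frac{\cos^3\alpha}{\sin^5\alpha}\,d\alpha
=-\frac{10-\pi^2}{8}\,\epsilon^3 .
\end{equation}

The nonlocal part of the self-energy follows from Eq.~(\ref{Phi}):
\[
\Sigma(r)=G(r)\big[-2u^2\Pi(r)+10u^3(\Pi*\Pi)(r)\big].
\]
On its cut $p^2=-M^2$, $M>2$, the bubble equals $(\ell+i\pi)/8\pi M$, where $\ell=\ln[(M+2)/(M-2)]$. This represents the square bracket as a superposition of the functions $e^{-Mr}/4\pi r$. Using $e^{-(M+1)r}/r=\int_{M+1}^\infty e^{-M'r}dM'$, we find, up to a constant absorbed in $\xi$,
\begin{equation}\label{sigma}
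\Sigma(p)=-\int_3^\infty\frac{\sigma(M)\,dM}{p^2+M^2},\qquad \sigma(3)=0,\qquad
\frac{d\sigma(M+1)}{dM}=8\epsilon^2-80\epsilon^3\frac{\ell}{M}.
\end{equation}
Since $G$ has its pole at $p^2=-1$,
\begin{equation}\label{Ginv}
G^{-1}(p)=(p^2+1)\Big[1+\int_3^\infty\frac{\sigma(M)\,dM}{(M^2-1)(p^2+M^2)}\Big].
\end{equation}

We insert this into Eq.~(\ref{Rint}) and into the density $\int d^3p\,G/(2\pi)^3$. The integrals needed are
\[
\int_0^\infty\!\frac{p^4\,dp}{(p^2+1)^2(p^2+M^2)^2}=\frac{\pi}{4(M+1)^3},\qquad
\int\!\frac{d^3p/(2\pi)^3}{(p^2+1)(p^2+M^2)}=\frac1{4\pi(M+1)} .
\]
To linear order in $\sigma$, which is sufficient through $\epsilon^3$,
\begin{equation}\label{Sj}
\mathcal R=1-4S_4+\mathcal R_\Phi,\qquad
\zeta(3/2)-n\lambda^3=\frac\lambda\xi(1+S_2),\qquad
S_j=\int_3^\infty\frac{\sigma(M)\,dM}{(M-1)(M+1)^j}.
\end{equation}
The second relation is written for the gas without a lattice.

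Integrating by parts and putting $t=2/(M+2)$, we have
\begin{equation}\label{Ssum}
S_j=2^{-j}\!\int_2^\infty\! dM\,\frac{d\sigma(M+1)}{dM}\sum_{k\ge j}\frac{t^k}{k}
=2^{-j}\sum_{k\ge j}\frac{1}{k2^k}\Big[\frac{32\epsilon^2}{k-1}-80\epsilon^3H_k(H_k-H_{j-1})\Big].
\end{equation}
Here $H_k$ are the harmonic numbers, and we have used $\ell=-\ln(1-2t)$ and $\int_0^{1/2}t^{k-1}\ell\,dt=H_k/k2^k$. The standard sums $\sum_{k\geq1} H_k/k2^k=\pi^2/12$ and $\sum_{k\geq1} H_k^2/k2^k=7\zeta(3)/8$ give
\begin{align}
S_2&=4(1-\ln2)\,\epsilon^2-\big(\tfrac{35}2\zeta(3)-\tfrac{5\pi^2}{3}\big)\epsilon^3,\\
4S_4&=\big(\tfrac{17}6-4\ln2\big)\epsilon^2-\big(\tfrac{35}2\zeta(3)-\tfrac{55\pi^2}{18}+\tfrac{115}{12}\big)\epsilon^3 .
\end{align}
These yield Eq.~(\ref{R}). Since $\xi=\xi_0(1+S_2)$, the product $\mathcal R(1+S_2)$ yields Eq.~(\ref{fixedn}), where both $\ln2$ and $\zeta(3)$ cancel.

The coefficient $7/6$ can be checked without Eq.~(\ref{cube}). At fixed density, the field changes the gauge-invariant part of the ideal-gas propagator by $-B^2e^{-r}(r+x^2+y^2)/96\pi$. Inserting this into the second term of Eq.~(\ref{Phi}) gives the relative correction
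\[
4\epsilon^2\int_0^\infty e^{-4r}\big(1+\tfrac23r\big)\,dr=\tfrac76\epsilon^2 .
\]

We turn to the two estimates at the critical point. The usual renormalized coupling is $\bar g=5\epsilon-25\epsilon^2+\dots$, in terms of which
\[
\mathcal R=1-0.00243\,\bar g^2-0.00129\,\bar g^3+\dots
\]
At the fixed point $\bar g=1.403$ \cite{GZJ}, the two corrections are $-0.0048$ and $-0.0036$. They decrease slowly, so that the omitted terms may be comparable to them.

For a field with $\mathcal N$ real components, the skeleton diagrams of relative order $1/\mathcal N$ are rings of $\Pi_\mathrm{ph}$ and enclose no area. At the fixed point, $\Sigma(p)=(2/\mathcal N)\int d^3q\,G(\bm p+\bm q)/[(2\pi)^3\Pi(q)]$. This replaces the derivative in Eq.~(\ref{sigma}) by $8M^2/[\mathcal N(\ell^2+\pi^2)]$, and the first form of Eq.~(\ref{Ssum}) gives
\begin{equation}
\mathcal R=1-\frac{16}{\mathcal N}\int_0^{1/2}\frac{(1-t)^2\,dt}{\pi^2+\ln^2(1-2t)}\sum_{k\ge0}\frac{t^k}{k+4}
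\approx1-\frac{0.131}{\mathcal N}.
\end{equation}
To this order $\eta=8/(3\pi^2\mathcal N)$, which overestimates the exponent at $\mathcal N=2$ by a factor of $3.5$. We therefore extrapolate the ratio $(1-\mathcal R)/\eta\approx0.48$ and use the known value of $\eta$. For comparison, Ref.~\cite{Gazit} gives $2.1(1)$ for the ratio of the vortex stiffness to the gap, which equals $6/\pi\mathcal R$ in our notation.

\subsection*{5\quad The layered gas at fixed density}

In the Gaussian theory, the phase-space density of one layer is
\begin{equation}
nd\lambda^2=-\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\ln\Big[1-e^{-[\Delta+4J\sin^2(\theta/2)]/T}\Big].
\end{equation}
We put $\Delta=4J\sinh^2(\kappa/2)$, so that $\Delta+4J\sin^2(\theta/2)=2J(\cosh\kappa-\cos\theta)$. For $\Delta,J\ll T$, the integral equals $\ln(T/J)-\kappa$. At the transition $\kappa=0$, and $\lambda^2\propto1/T$. Keeping $n$ fixed therefore gives
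\begin{equation}
\kappa=\ln\frac TJ-\frac{\Tc}{T}\ln\frac{\Tc}{J}\simeq\Big(1+\ln\frac{\Tc}J\Big)\tau .
\end{equation}
Since $\sqrt{\Delta(\Delta+4J)}=2J\sinh\kappa$, Eq.~(\ref{Gauss}) becomes Eq.~(\ref{sinh}). The gap is quadratic in $\tau$ only for $\kappa\ll1$, that is, for $\Delta\ll J$, and there $\cf\propto1/\tau$. If instead $J\gtrsim\Tc$, then $\Delta\ll J$ for all $\tau\ll1$, and again $\cf\propto1/\tau$.

\end{document}
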